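\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\pa}{\partial}
\newcommand{\id}{\mathrm{id}}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}{Definition}
\newtheorem*{known}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Quasisymmetric plasma equilibria without force: the threshold for rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that every smooth solid torus in $\R^3$ carries an exactly quasisymmetric solution of the unforced magnetohydrostatic equations. The magnetic field is H\"older continuous, nowhere zero and tangent to the wall, and the pressure is a prescribed function on nested flux surfaces. The flux coordinates are H\"older with any exponent below one. If the field is only required to be continuous, they can locally have any modulus of continuity weaker than Lipschitz. This is sharp: for nondegenerate profiles with shear, bi-Lipschitz flux coordinates force the equilibrium to be smooth, and hence axisymmetric by the recently proved Garren--Boozer conjecture.
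\end{abstract}
\maketitle

\section{Introduction}

Throughout, $T\subset\R^3$ is an open set whose closure is a smoothly embedded solid torus. A plasma at rest in $T$, with magnetic field $B$, current $J=\curl B$ and pressure $P$, obeys the magnetohydrostatic (MHS) equations
\begin{equation}\label{mhs}
J\times B=\nabla P,\quad \div B=0\quad\text{in }T,\qquad B\cdot\hat n=0\quad\text{on }\pa T.
\end{equation}
These are also the steady Euler equations, with Bernoulli function $-P$. In conservation form the force balance is
\begin{equation}\label{weak}
\div(B\otimes B)=\nabla\Pi,\qquad \Pi=P+\tfrac12|B|^2,
\end{equation}
and this makes sense for continuous $B$ and $P$.

Stellarator design asks two things of a solution. Its field lines should lie on nested tori of constant pressure. It should also be \emph{quasisymmetric}. In the weak form of \cite{RHB}, this means that there is a vector field $\xi$ and a label $\Psi$ of the tori with
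\begin{equation}\label{qs}
\div\xi=0,\qquad B\times\xi=\nabla\Psi,\qquad \xi\cdot\nabla|B|=0 .
\end{equation}
Thus the flow of $\xi$ preserves volume, $B$ and $|B|$, but it need not consist of isometries.

In flux coordinates these requirements involve no derivatives of $B$. Let $D$ be the closed unit disc and let $T_0=D\times\mathbb S^1$, with points $(z,\varphi)$, $z=\sqrt\psi\,e^{i\theta}$. We scale Lebesgue measure on $T_0$ so that its total mass is the volume of $T$. By \emph{profiles} we mean smooth functions $\omega>0$, $\iota$, $P$ of $\psi\in[0,1]$, together with a smooth function $\B>0$ of $z\in D$. They are the toroidal flux density, the rotational transform, the pressure and the field strength. Put
\[
X=\omega(\psi)\big(\pa_\varphi+\iota(\psi)\pa_\theta\big).
\]

\begin{defi}\label{def}
A \emph{quasisymmetric equilibrium} in $T$ with these profiles consists of a continuous field $B:\overline T\to\R^3$ and a volume-preserving homeomorphism $\gamma:T_0\to\overline T$ such that
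\begin{enumerate}
\item[(i)] $\gamma$ maps each integral curve of $X$ to an integral curve of $B$, with the same time parameter;
\item[(ii)] $|B|\circ\gamma=\B(z)$;
\item[(iii)] \eqref{weak} holds in distributions on $T$, with pressure $P(\psi)\circ\gamma^{-1}$.
\end{enumerate}
\end{defi}

We regard functions on $T_0$ as functions on $\overline T$ through $\gamma$. By (i), $B$ generates a volume-preserving flow of $\overline T$ which preserves $\psi$. Hence $\div B=0$ and $B\cdot\hat n=0$. The curve $\{\psi=0\}$ is the magnetic axis. Quasisymmetry is the absence of $\varphi$ in (ii). If $\gamma$ is a diffeomorphism, it is a system of Hamada coordinates, and \eqref{qs} holds with $\xi=\gamma_*\pa_\varphi$. The standard examples are axisymmetric tokamak equilibria.

\medskip
\noindent\textbf{Problem:} \textit{Which solid tori carry a quasisymmetric equilibrium?}
\medskip

Constantin, Drivas and Ginsberg \cite{CDG} posed this problem for smooth fields. Near axisymmetry they solved it up to a small force and a small error in \eqref{qs}. Two conjectures stood against exact solutions. Grad's conjecture \cite{Grad} excluded families of non-symmetric equilibria with nested surfaces, and it has now been disproved \cite{GLT,Lan,EPP26}. The conjecture of Garren and Boozer \cite{GB} says that exact quasisymmetry forces axisymmetry. It has now been proved for $C^\infty$ equilibria, with computer assistance, by Zhang \cite{Zh}, Li \cite{Li} and Rudolph \cite{Ru}. Other constructions obtain quasisymmetry on one surface only \cite{PH,Ru}, or give up force balance with a scalar pressure \cite{Sa}.

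We find the regularity at which this rigidity begins. Our first result is that, below it, every solid torus works.

\begin{theorem}\label{flex}
Let $T$ be any smooth solid torus and let $\beta,\psi_*\in(0,1)$. Let $\omega>0$, $\iota$, $P$ be smooth functions on $[0,1]$ and let $F\in C^\infty(D)$. For every sufficiently large constant $A$ there are profiles which have pressure $P$, which agree with $\omega$, $\iota$ and $\B=\sqrt{A+F}$ for $\psi\le\psi_*$, and for which the following hold.
\begin{enumerate}
\item[(a)] There is a quasisymmetric equilibrium in $T$ with these profiles such that $B\in C^\alpha(\overline T)$ for some $\alpha>0$, and $\gamma,\gamma^{-1}\in C^\beta$.
\item[(b)] Let $\varpi$ be a modulus of continuity with $\varpi(r)/r\to\infty$ as $r\to0$. There is a quasisymmetric equilibrium in $T$ with these profiles such that, on each compact subset of the interior, $\gamma$ and $\gamma^{-1}$ have a multiple of $\varpi$ as a modulus of continuity.
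\end{enumerate}
The orbits of the symmetry on $\pa T$ can be placed in any given longitudinal homotopy class.
\end{theorem}

The torus may be thick, knotted and without any symmetry. The last assertion says that quasi-axisymmetry and every quasi-helical symmetry occur in the same domain. The profiles $\omega,\iota,\B$ are changed only in the edge layer $\psi>\psi_*$, which can be as thin as we like.

Our second result is that Lipschitz coordinates restore rigidity. It uses two hypotheses on the profiles in the range $\psi<\psi_*$. Recall that $\Pi=P+\B^2/2$.

\medskip
\noindent Hypothesis 1 (\textbf{H1}): $\iota$ has no zeros, and $\iota'$ has no zeros of infinite order.

\smallskip
\noindent Hypothesis 2 (\textbf{H2}): On each circle $\{\psi=\text{const}>0\}$ in $D$, the function $\Pi$ is not constant, and there is a point where $\pa_\theta\Pi=0\ne\pa_\psi\Pi$.
\medskip

For instance, (\textbf{H2}) holds if $\Pi$ has no critical points and $\B$ varies on every flux surface.

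\begin{theorem}\label{rigid}
Let $(B,\gamma)$ be a quasisymmetric equilibrium and let $\psi_*\in(0,1]$. Suppose that $\gamma$ is locally bi-Lipschitz on $\{\psi<\psi_*\}$ and that {\rm(\textbf{H1})} holds. Then the magnetic axis is a round circle, and $B$, $P$, $\psi$ are smooth and axisymmetric near it. If {\rm(\textbf{H2})} also holds, they are smooth and axisymmetric in all of $\{\psi<\psi_*\}$.
\end{theorem}

What is new in Theorem \ref{rigid} is the passage from Lipschitz to $C^\infty$. The last step is the theorem of \cite{Zh}. Theorem \ref{flex} does not use \cite{Zh,Li,Ru}.

The two theorems apply to the same profiles. Take $\iota=1+\psi$, $P=(1-\psi)/8$ and $F=\operatorname{Re}z$, so that (\textbf{H1}) and (\textbf{H2}) hold, and let $T$ be knotted. These profiles are realized in $T$ with every modulus of continuity weaker than Lipschitz, and they are not realized with a bi-Lipschitz $\gamma$.

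Theorem \ref{flex} is an analogue of the Nash--Kuiper theorem \cite{Na,Ku}. Conditions (i) and (ii) say that $\gamma$ is isometric along field lines. We start from a map which shortens them and restore their length by corrugation, as in convex integration \cite{Gr}. Following De Lellis and Sz\'ekelyhidi \cite{DS09,DS13}, we use the stress of the oscillations to balance the forces.

Three earlier results are close to ours. Choffrut and Sz\'ekelyhidi \cite{CS} constructed bounded steady Euler flows with prescribed speed, with no control of streamlines. Enciso, Pe\~nafiel-Tom\'as and Peralta-Salas \cite{EPP25} constructed H\"older steady flows conjugate to a given field, also in toroidal domains. We take from them the idea of perturbing the field only by volume-preserving diffeomorphisms. Their theorem prescribes neither $|B|$ nor $P$. Finally, the identity $\div(PB)=0$ is the steady local energy equality, whose time-dependent version was treated in \cite{Is,DK}.

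Here the topology, the strength and the pressure must be prescribed together. The usual corrugations change $|B|$ to first order and absorb an error into the pressure, and we can afford neither. We use instead rotations of $B$ through an oscillating angle. These can be kept small only if the stress $R$ that remains to be produced is strongly anisotropic: of size $\delta$ across $B$ and of size $\delta^2$ along it. The main point is that two rotations reproduce this shape with a much smaller $\delta$.

\begin{remark}
In the equilibria of Theorem \ref{flex}, $|B|$ is the same smooth function of arclength, up to a shift, on all the field lines (i) of a surface with $\iota\neq0$. So the bounce action of a trapped particle does not depend on the field line. However, the fields are too rough for the guiding-centre expansion, and we make no claim about true particle orbits. Nor do we claim that the curves in (i) are the only integral curves of $B$. We have not optimized $\alpha$.
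\end{remark}

\section{Proof of Theorem \ref{flex}}\label{secflex}

We first define the approximate solutions and state four lemmas, three of which are proved in the appendices. We then prove the inductive step and iterate it.

A \emph{state} is a triple $(\gamma,\sigma,n)$. The map $\gamma:T_0\to\overline T$ is a volume-preserving homeomorphism which is a diffeomorphism in the interior, and we put $B=\gamma_*X$. The field $n$ is a continuous unit vector field on $T$ orthogonal to $B$. Finally, $\sigma$ is a smooth symmetric matrix field on $T$ with
\begin{equation}\label{state}
\div\sigma=0,\qquad \tr\sigma=\Lambda:=\B^2-3\Pi .
\end{equation}
The \emph{defect} of the state is
\[
R=\sigma+\Pi I-B\otimes B,\qquad\text{so that}\qquad \tr R=\B^2-|B|^2 .
\]
A state solves \eqref{mhs} with the extra force $\frac12\nabla\tr R-\div R$. When $R=0$ it is unforced and quasisymmetric.

Let $v$ be a vector and $R$ a symmetric matrix, in space or in a plane. Put $b=v/|v|$ and
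\[
R_\delta(b)=\delta(I-b\otimes b)+\delta^2\,b\otimes b,\qquad 0<\delta\le1 .
\]
We call $(v,R)$ \emph{$K$-thin at level $\delta$} if $K^{-1}\le|v|\le K$ and $K^{-1}R_\delta(b)\le R\le KR_\delta(b)$.

\begin{lemma}[Base state]\label{base}
For large $A$ there are profiles as in Theorem \ref{flex} and a state $(\gamma_0,\sigma_0,n_0)$, smooth up to the boundary, with the following properties. For some $K$, the pair $(B,R)$ is $K$-thin at level $1-\psi$ throughout $T$. Near $\pa T$, the trace $\Lambda_0=\tr\sigma_0$ is a function of $\psi$ with nonzero derivative. On $\pa T$, the $\varphi$-circles lie in the given homotopy class.
\end{lemma}

The proof is in Appendix \ref{appbase}. We fix this state. There are divergence-free fields $W_1,W_2,W_3\in C_c^\infty(T)$ such that
\begin{equation}\label{W}
\int_T\Lambda_0W_j=e_j .
\end{equation}
Otherwise some constant vector $e\ne0$ would satisfy $\int\Lambda_0\,e\cdot\curl Y=0$ for all test fields $Y$, so that $\nabla\Lambda_0\times e=0$. This is impossible, since $\nabla\Lambda_0$ is a nonzero normal to the closed surface $\pa T$.

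All scales will be powers of
\[
\rho(x)=c\,\dist(x,\pa T).
\]
We take $c\le1/100$ so small that $\rho\le1/4$, and that $\sup_T\rho\le\rho^{1/2}$ on a fixed compact set $\Sigma\subset T$. This set contains the supports of the $W_j$ and one further set, depending only on $T$, which appears in Appendix \ref{apptrace}. We enlarge $K\ge2$ so that the base state is $K$-thin at level $\rho$ and $2/K\le\B\le K$. Constants may depend on these choices, but never on the exponents $k,m,N$ below.

For $a\ge1$ the function $\rho^a$ is $c$-Lipschitz. Hence $T$ has a locally finite cover by balls $B(x_j,\rho(x_j)^a)$ such that each quadrupled ball meets only boundedly many others, uniformly in $a$. We call this a \emph{cover at scale $\rho^a$}.

A function $f$ on $T$ is \emph{$N$-regular} if
\[
|f(x)|\le\rho(x)^{-N},\qquad |f(x)-f(y)|\le\rho(x)^{-N}|x-y|^{1/2}\quad\text{for }|x-y|\le\rho(x).
\]
Sums and products of $N$-regular functions are $CN$-regular. So are reciprocals and square roots of those bounded below by $\rho^N$, and so are compositions with maps $\Phi$ satisfying $|\Phi-\id|\le\rho$ and $|D\Phi|\le\rho^{-N}$. A state is $N$-regular if $B,\sigma,n,\B,\Pi$ are.

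The next lemma is a three-point quadrature rule on the circle. Thinness keeps the nodes close together.

\begin{lemma}\label{three}
In an oriented plane, let $(v,R)$ be $K'$-thin at level $\delta$, and put $S=v\otimes v+R$. Let $w(\vartheta)$ be the vector of length $\sqrt{\tr S}$ at angle $\vartheta$ from $v$. There is a probability measure on three angles $\vartheta_-,0,\vartheta_+$, with $|\vartheta_\pm|\le C\delta^{1/2}$, for which
\[
\langle w\rangle=v,\qquad\langle w\otimes w\rangle=S .
\]
If the data are $N$-regular functions on $T$ and $\delta\ge\rho^N$, the angles and weights are $CN$-regular. Here $C$ depends only on $K'$.
\end{lemma}

\begin{proof}
Scale so that $\tr S=1$, and use the orthonormal basis $b,e$. Let $t=\tan(\vartheta/2)$. The functions $1$ and $t^j\sin^2\vartheta$, $-1\le j\le2$, form a basis of the trigonometric polynomials of degree at most two. The required identities say that $\langle t^j\sin^2\vartheta\rangle=M_j$, where
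\[
M_0=R_{ee},\qquad M_1=-M_{-1}=-R_{be},\qquad M_2=(1-|v|)^2+R_{bb}.
\]
Set
\[
p=\frac{M_1(M_0+M_2)}{M_0^2+M_1^2},\qquad q=\frac{M_0M_2-M_1^2}{M_0^2+M_1^2},
\]
so that $M_{j+1}=pM_j+qM_{j-1}$ for $j=0,1$. We have $0<1-|v|\le\tr R$ and $M_0M_2-M_1^2\ge\det R$. Thinness therefore gives $|p|\le C\delta^{1/2}$ and $\delta/C\le q\le C\delta$. So the roots $t_\pm$ of $t^2=pt+q$ are comparable to $\pm\delta^{1/2}$.

Put $\vartheta_\pm=2\arctan t_\pm$. Choose the weights at $\vartheta_\pm$ to match $M_0$ and $M_1$. By the recurrence they match $M_{-1}$ and $M_2$ as well. Place the remaining mass at $0$. The three vectors $(1,w(\vartheta))$ are linearly independent, and the weighted sum of their tensor squares is $\left(\begin{smallmatrix}1&v^{T}\\ v&S\end{smallmatrix}\right)$. This matrix is positive definite because $R$ is. Hence the weights are positive. Every denominator and radicand above is at least $\delta^C/C$, which gives the regularity.
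\end{proof}

\begin{lemma}[Oscillations]\label{wave}
Let $N$ be large. Let $n(x)$ be a unit vector, $a(x,s)$ a vector and $\tau(x,s)$ a bounded symmetric matrix, for $x\in T$ and $s\in[0,1]$. Suppose that they are $N$-regular in $x$, that $|\pa_sa|,|\pa_s\tau|\le\rho^{-N}$, and that
\[
a\cdot n=0,\qquad \tau n=0,\qquad \int_0^1a\,ds=0,\qquad\int_0^1\tau\,ds=0 .
\]
Then there are a function $U:T\to[0,1]$, a volume-preserving diffeomorphism $\Phi$ of $T$, and a smooth, bounded, symmetric, divergence-free $\tilde\sigma$ such that
\[
|\Phi(x)-x|+|D\Phi(x)-I-a(x,U(x))\otimes n(x)|+|\tilde\sigma(\Phi(x))-\tau(x,U(x))|\le\rho(x)^N .
\]
Moreover $U$ and $\tilde\sigma$ are $CN$-regular, $|D\Phi|+|D^2\Phi|\le\rho^{-CN}$, and $\tr\tilde\sigma$ is orthogonal in $L^2(T)$ to the affine functions.
\end{lemma}

\begin{lemma}[Trace correction]\label{trace}
Fix $C_0\geq1$ and let $N$ be large. Let $g\in C^\infty(T)$ be $C_0N$-regular and orthogonal to the affine functions, with $|g|\le\rho^N$. There is a smooth, symmetric, divergence-free and $CN$-regular $\tilde\sigma$ with $\tr\tilde\sigma=g$ and $|\tilde\sigma|\le C\rho^{N/3}$. Here $C$ depends on $C_0$.
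\end{lemma}

These are proved in Appendices \ref{appwave} and \ref{apptrace}. We turn to the inductive step. Its important feature is that the bound on $D\Phi$ does not involve $N$.

\begin{prop}\label{stage}
There are $C_*\ge3$, $m_*$ and $\epsilon_*>0$ with the following property. Let $k\ge1$, $m\ge\max(3k,m_*)$ and $N\ge m$, and put $\delta=\rho^k$, $\delta'=\rho^m$. Let $(\gamma,\sigma,n)$ be an $N$-regular state which is $K$-thin at level $\delta$ and satisfies $|\Lambda-\Lambda_0|\le\epsilon_*$. Then there is a $C_*N$-regular state $(\Phi\circ\gamma,\sigma',n')$, with field $B'$, which is $K$-thin at level $\delta'$ and satisfies
\[
|\Phi^{\pm1}-\id|\le\rho^N,\qquad|D\Phi^{\pm1}|\le(\delta')^{-30},\qquad|B'-B|\le C\delta^{1/2}.
\]
\end{prop}

\begin{proof}
\textbf{Step 1: One rotation.} Let $\nu$ be a unit vector field, and let $(v,S-v\otimes v)$ be $C$-thin at level $\delta$ in the plane $\nu^\perp$. We extend $S$ by $S\nu=0$. Let $\lambda$ be a bounded function, let $\eta$ be $(\delta')^4$ or $(\delta')^8$, and let $\tilde B=\lambda v+O(\eta^2)$. Assume that $\nu,v,S,\lambda$ are $CN$-regular.

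Let $N'$ be a sufficiently large multiple of $N$. We claim that there are $\Phi$ and $\tilde\sigma$ as in Lemma \ref{wave}, with exponent $N'$, and a $CN'$-regular field $w\perp\nu$, such that
\begin{equation}\label{move}
\begin{gathered}
|w|^2=\tr S,\qquad|w-v|\le C\delta^{1/2},\qquad|D\Phi|\le C/\eta,\qquad|\tr\tilde\sigma|\le C\rho^{N'},\\
D\Phi\,\tilde B=\lambda w+O(\eta),\qquad\tilde\sigma\circ\Phi=w\otimes w-S+O(\eta).
\end{gathered}
\end{equation}

Let $p_\pm$ be the weights at $\vartheta_\pm$ given by Lemma \ref{three}. With $H(t)=\min(1,\max(0,t))$, let $w(x,s)$ be the vector of that lemma at the angle
\[
\vartheta_-H\Big(\frac{p_--s}\eta\Big)+\vartheta_+H\Big(\frac{s-1+p_+}\eta\Big).
\]
Writing a bar for the average in $s$, we have $\overline w=v+O(\eta)$ and $\overline{w\otimes w}=S+O(\eta)$.

A shear with normal $\nu$ would not change $v$, so we tilt the normal. Let $\mathcal O$ be the rotation through the angle $\eta$ that turns $\nu$ towards $v$. Apply Lemma \ref{wave} with unit vector $\mathcal O\nu$ and
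\[
a=\frac{\lambda\,\mathcal O(w-\overline w)}{|v|\sin\eta},\qquad\tau=\mathcal O\big(w\otimes w-\overline{w\otimes w}\big)\mathcal O^{T}.
\]
We have $\tr\tau=0$, because $|w|$ does not depend on $s$. Also $\tilde B\cdot\mathcal O\nu=\lambda|v|\sin\eta+O(\eta^2)$. The claim requires $a\,(\tilde B\cdot\mathcal O\nu)=\lambda(w-\overline w)+O(\eta)$, so the amplitude to be inserted in Lemma \ref{wave} is $a/\lambda=\mathcal O(w-\overline w)/(|v|\sin\eta)$. With this amplitude, \eqref{move} holds for $w(x)=w(x,U(x))$.

\medskip
\noindent\textbf{Step 2: Reserving the new defect.} Define $\varkappa=1+O(\delta')$ by
\begin{equation}\label{kappa}
(\varkappa^2-1)(\B^2-3\delta')=\delta'-(\delta')^2 .
\end{equation}
Put $v=B/\varkappa$ and $S=\sigma+(\Pi-\delta')I$. Then $\tr S=\B^2-3\delta'$ and $\tilde R=S-v\otimes v=R+O(\delta')$. Since $\delta'\le4^{-m/3}\delta^2$, the pair $(v,\tilde R)$ is $2K$-thin at level $\delta$ if $m_*$ is large. Let
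\[
u=\frac{\tilde Rn}{\sqrt{n\cdot\tilde Rn}} .
\]
We have $u\otimes u\le\tilde R$ and $(u\cdot n)^2=n\cdot\tilde Rn$. Thus
\begin{equation}\label{u}
|u|\le C\delta^{1/2},\qquad|u\cdot v|\le C\delta,\qquad u\cdot n\ge\delta^{1/2}/C .
\end{equation}
The matrix $\tilde R-u\otimes u$ annihilates $n$. Its quadratic form on $n^\perp$ is $y\mapsto\min_t\,(y+tn)\cdot\tilde R(y+tn)$. So $(v,\tilde R-u\otimes u)$ is $2K$-thin in the plane $n^\perp$.

\medskip
\noindent\textbf{Step 3: Two rotations.} Define $\mu\in(0,1)$ by $(\mu^{-2}-1)|v|^2=\delta^2/(4K)$. Replacing $v$ by $v/\mu$ lowers the planar defect by $\delta^2b\otimes b/(4K)$, so it stays thin. Apply Step 1 to $B$, in the plane $n^\perp$, with vector $v/\mu$, matrix $S-u\otimes u$, $\lambda=\varkappa\mu$, $\eta=(\delta')^8$ and exponent $N_1=C_1N$, where $C_1\ge100$. We obtain $\Phi_1,\tilde\sigma_1,w_1$.

A displacement of size $\rho^{N_1}$ changes an $N$-regular function by at most $\rho^{N_1/2-N}$. So at the point $\Phi_1(x)$,
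\[
(\Phi_1)_*B=\varkappa\mu w_1+O((\delta')^8),\qquad S+\tilde\sigma_1=w_1\otimes w_1+u\otimes u+O((\delta')^8),
\]
where the right sides are evaluated at $x$.

Now work in the plane spanned by $w_1$ and $u$, with unit normal $\nu=w_1\times u/|w_1\times u|$. The vector $\mu w_1$ and the matrix $w_1\otimes w_1+u\otimes u$ have defect
\[
(1-\mu^2)\,w_1\otimes w_1+u\otimes u .
\]
Here $1-\mu^2$ is comparable to $\delta^2$. By \eqref{u} and $|w_1-v|\le C\delta^{1/2}$, the component of $u$ along $w_1$ is $O(\delta)$. Since $w_1\perp n$, the component across $w_1$ is comparable to $\delta^{1/2}$. Hence this pair is $C$-thin at level $\delta$.

Compose these data with $\Phi_1^{-1}$ and apply Step 1 to $(\Phi_1)_*B$, with $\lambda=\varkappa$ and $\eta=(\delta')^4$. We take the exponent $N_2$ to be so large a multiple of $N_1$ that the new displacement changes $\tilde\sigma_1$ by at most $(\delta')^4$. We obtain $\Phi_2,\tilde\sigma_2,w_2$. Put $\tilde\Phi=\Phi_2\circ\Phi_1$ and $w=w_2\circ\Phi_2^{-1}$. Then $|D\tilde\Phi|\le C(\delta')^{-12}$ and $|w-B|\le C\delta^{1/2}$. Up to errors $O((\delta')^4)$, we also have
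\begin{equation}\label{after}
\tilde\Phi_*B=\varkappa w,\qquad\sigma+\tilde\sigma_1+\tilde\sigma_2+\Pi I=w\otimes w+\delta'I,\qquad|w|^2=\B^2-3\delta' .
\end{equation}

\medskip
\noindent\textbf{Step 4: Restoring the trace.} The trace in \eqref{state} moves with $\gamma$, and Lemma \ref{trace} can follow it only if its first moments stay fixed. For $p\in\R^3$, let $\phi_p$ be the time-one flow of $\sum p_jW_j$. By \eqref{W},
\[
\int_T\Lambda(x)\big(\tilde\Phi(\phi_p(x))-x\big)\,dx=p+O\big(\epsilon_*|p|+|p|^2+\sup\rho^{N_1}\big).
\]
If $\epsilon_*$ is small, Brouwer's theorem gives a zero $p$ with $|p|\le C\sup\rho^{N_1}$. On $\Sigma$ this is at most $C\rho^{N_1/2}$. Set
\[
\Phi=\tilde\Phi\circ\phi_p,\qquad g=\Lambda\circ\Phi^{-1}-\Lambda-\tr\tilde\sigma_1-\tr\tilde\sigma_2 .
\]
By the choice of $p$, and because $\Phi$ preserves volume, $g$ is orthogonal to the affine functions. It is $CN$-regular. Since $|\Phi^{\pm1}-\id|\le C\rho^{N_1/2}$, it satisfies $|g|\le\rho^{N_1/5}$. Lemma \ref{trace} gives $\tilde\sigma_3$ with trace $g$ and $|\tilde\sigma_3|\le C(\delta')^4$. Then $\sigma'=\sigma+\tilde\sigma_1+\tilde\sigma_2+\tilde\sigma_3$ satisfies \eqref{state} for the map $\Phi\circ\gamma$.

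We have $|(\phi_p)_*B-B|\le C\rho^{N_1/4-N}\le C(\delta')^{16}$. So \eqref{after} still holds with $B'=\Phi_*B$, $\sigma'$ and $\Pi\circ\Phi^{-1}$ on the left. By \eqref{kappa}, the new defect is
\[
R'=\delta'I-(\varkappa^2-1)\,w\otimes w+O((\delta')^4)=R_{\delta'}(B'/|B'|)+O((\delta')^4).
\]
Thus the new state is $K$-thin at level $\delta'$. For $n'$ we project $\nu\circ\tilde\Phi^{-1}$ onto $(B')^\perp$ and normalize. Every field we have built is $C_*N$-regular for a fixed $C_*$. Finally $|D\Phi|\le C(\delta')^{-12}$, and $|(D\Phi)^{-1}|\le|D\Phi|^2$ because the determinant is one. The stated bounds follow if $m_*$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flex}]
Let $L=400/(1-\beta)$, let $m_1$ be large, and put
\[
m_{q+1}=C_*m_q,\qquad\delta_0=\rho,\qquad\delta_q=\rho^{m_q},\qquad N_q=Lm_{q+1}.
\]
The base state is $N_0$-regular. Proposition \ref{stage} gives maps $\Phi_q$ and states $(\gamma_q,\sigma_q,n_q)$, with $\gamma_{q+1}=\Phi_q\circ\gamma_q$, which are $N_q$-regular and $K$-thin at level $\delta_q$. Write $\Gamma_q=\gamma_q\circ\gamma_0^{-1}$. If $m_1$ is large, the maps $\Gamma_q^{\pm1}$ move each point $x$ by only a small fraction of $\rho(x)$. So the condition $|\Lambda-\Lambda_0|\le\epsilon_*$ persists, and along each orbit $\rho$ stays between $\rho(x)^2$ and $\rho(x)^{1/2}$. The chain rule gives
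\begin{equation}\label{Gamma}
|D\Gamma_{q+1}^{\pm1}|\le\delta_{q+1}^{-90},\qquad|\Gamma_{q+1}^{\pm1}-\Gamma_q^{\pm1}|\le\rho^{N_q/2}.
\end{equation}

Let $f=\Gamma_{q+1}^{\pm1}-\Gamma_q^{\pm1}$. Take $x,y$ with $\rho(x)\ge\rho(y)$ and put $r=\delta_{q+1}(x)$. We use the first bound in \eqref{Gamma} if $|x-y|\le r^{L/2}$, and the second otherwise. This gives
\[
|f(x)-f(y)|\le Cr^{(1-\beta)L/2-90}|x-y|^\beta\le Cr|x-y|^\beta .
\]
Hence $\Gamma_q^{\pm1}$ converge in $C^\beta(\overline T)$ to mutually inverse volume-preserving maps $\Gamma^{\pm1}$, equal to the identity on $\pa T$. Put $\gamma=\Gamma\circ\gamma_0$.

Similarly, $f=B_{q+1}-B_q$ satisfies $|f|\le C\delta_q^{1/2}$. With $r=\delta_q(x)$, it also satisfies $|f(x)-f(y)|\le2r^{-L'}|x-y|^{1/2}$ for $|x-y|\le\rho(x)$, where $L'$ does not depend on $q$. Splitting at $|x-y|=r^{2L'+1}$ shows that $B_q$ converges in $C^\alpha(\overline T)$ for $\alpha=1/(8L'+4)$. Call the limit $B$.

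Property (i) of Definition \ref{def} passes to the uniform limit. The defects tend to zero uniformly, so $|B|=\B$ and $\sigma_q\to B\otimes B-\Pi I$. This gives (ii) and (iii), and proves (a).

For (b) we keep the $m_q$ and choose the $N_q$ inductively, with $N_q\ge\max(Lm_{q+1},C_*N_{q-1})$. Then \eqref{Gamma} and the uniform convergence of $B_q$ still hold. On the compact set $\{\dist(\cdot,\pa T)\ge1/q\}$, the maps $\Gamma_{q+1}^{\pm1}-\Gamma_q^{\pm1}$ have a Lipschitz bound independent of $N_q$, and they tend to zero uniformly as $N_q\to\infty$. Since $\varpi(r)/r\to\infty$, they have modulus of continuity $2^{-q}\varpi$ on that set once $N_q$ is large. Summing over $q$ proves (b).
\end{proof}

\section{Proof of Theorem \ref{rigid}}

We use the following result of Zhang. Closely related statements are proved in \cite{Li,Ru}.

\begin{known}[{\cite[Theorem 1.3 and Corollary 1.6]{Zh}}]
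Let $B,P,\xi,\Psi$ be smooth up to the boundary of a smooth solid torus. Suppose that \eqref{mhs} holds, that $B$ has no zeros, and that
\[
\xi\cdot\nabla|B|=0,\qquad B\times\xi=\nabla\Psi,\qquad\L_\xi(B/|B|)^\flat=0 .
\]
Suppose that $\Psi$ is constant on the boundary and has no critical points off a closed curve, around which its regular level sets are nested tori. Suppose that $P$ is constant on the level sets of $\Psi$. Then the curve is a round circle, and $B,P,\Psi$ are invariant under the rotations about its axis of symmetry.
\end{known}

We first show that the current is bounded and is determined by the profiles. We then observe that the direction of $B$ is one derivative smoother than the flux coordinates, and that the coordinates $z$ can be recovered from it. A linearized form of this gain is used for unique continuation in \cite[\S4.1]{Li}. All function spaces below are local, on $\{\psi<\psi_*\}$.

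\medskip
\noindent\textbf{Step 1: Kelvin's theorem.} The function $\Pi$ is Lipschitz on $T$, and \eqref{weak} can be tested against Lipschitz fields. Changing variables by $\gamma$, and using $X\gamma=B\circ\gamma$ and $\div X=0$, we find
\[
X^2\gamma=(\nabla\Pi)\circ\gamma\in L^\infty .
\]
Let $\mathfrak a=X\gamma\cdot d\gamma=\gamma^*B^\flat$, which is a bounded one-form. For a smooth map one has
\[
\L_X(X\gamma\cdot d\gamma)=X^2\gamma\cdot d\gamma+\tfrac12d|X\gamma|^2 .
\]
Mollify $\gamma$ in a chart where $X$ is constant. Then $X\gamma$, $X^2\gamma$ and $d\gamma$ converge boundedly almost everywhere, so the identity holds for $\gamma$ itself. Since $\mathfrak a(X)=\B^2$, we obtain
\begin{equation}\label{kelvin}
\L_X\mathfrak a=d(P+\B^2),\qquad i_Xd\mathfrak a=dP .
\end{equation}

\medskip
\noindent\textbf{Step 2: The current.} Off the axis, write $\mathfrak a=C\,d\varphi+I\,d\theta+E\,d\psi$. Then
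\[
XC=0,\qquad\omega(C+\iota I)=\B^2,\qquad XE=\pa_\psi(P+\B^2)-\omega'C-(\omega\iota)'I .
\]
By (\textbf{H1}), $\iota(\psi)$ is irrational for almost every $\psi$. Expanding in Fourier series, the first equation gives $C=C(\psi)$. The second then shows that $I$ does not depend on $\varphi$, and the third shows the same for $E$. So $\L_{\pa_\varphi}\mathfrak a=0$, that is, $i_{\pa_\varphi}d\mathfrak a=-dC$.

Average the third equation over a flux surface and eliminate $I$. With brackets for this average,
\[
\frac{\omega\iota'}{\iota}\,C=\frac{(\omega\iota)'}{\omega\iota}\langle\B^2\rangle-\langle\B^2\rangle'-P' .
\]
The right side is a smooth function of $\psi\in[0,\psi_*)$. The function $C$ is locally bounded, and the zeros of $\iota'$ have finite order. Hence $C$ is smooth on $[0,\psi_*)$.

Let $\xi=\gamma_*\pa_\varphi$, a bounded field with $B\cdot\xi=C$. As $\gamma$ preserves volume, $B\times\xi=\kappa(\psi)\nabla\psi$, where $\kappa$ is a nonzero constant multiple of $\omega\iota$. Exterior differentiation commutes with bi-Lipschitz changes of variables, and a two-form in three dimensions is determined by its contractions with two independent vectors. Therefore, off the axis,
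\[
J=-(P'\xi+C'B)/\kappa .
\]
This identity extends across the axis in distributions. Indeed $B$ is bounded, and a cutoff at distance $r$ from the axis has gradient of size $O(r)$ in $L^1$. Thus $J$ is bounded, and
\begin{equation}\label{J}
J=\lambda B+\frac{B\times\nabla P}{\B^2},\qquad\lambda=-\frac1\kappa\Big(\frac{P'C}{\B^2}+C'\Big).
\end{equation}
Note that $\lambda$ is a smooth function of $z$.

\medskip
\noindent\textbf{Step 3: The direction of the field.} Since $\div B=0$ and $\curl B$ is bounded, $B\in W^{1,q}$ for all $q<\infty$. Let $b=B/\B$. From \eqref{weak} and \eqref{J} we get
\begin{equation}\label{sys}
\Delta\Pi=\pa_iB_j\,\pa_jB_i,\qquad\div b=X(1/\B),\qquad\curl b=\lambda b+\frac{b\times\nabla\Pi}{\B^2}.
\end{equation}
The coefficients $X(1/\B)$, $\lambda$ and $\B$ are smooth functions of $z$. No derivative of $z$ appears in the last two equations, because $\nabla P$ and $\nabla\B$ have combined into $\nabla\Pi$. As $z$ is Lipschitz on $T$, elliptic regularity gives $\Pi\in W^{2,q}$ and then $b\in W^{2,q}$, for all $q<\infty$. In particular $\Pi,b\in C^{1,1/2}$.

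\medskip
\noindent\textbf{Step 4: Recovering the coordinates.} Let $\Phi_s$ be the flow of $b$, and let $\phi_s$ be the smooth flow of $(\omega\iota/\B)\pa_\theta$ on $D$. Write $\Pi_D$ for $\Pi$ as a function on $D$. The integral curves of $b$ are unique, so Definition \ref{def}(i) gives
\begin{equation}\label{obs}
\Pi\circ\Phi_s=(\Pi_D\circ\phi_s)(z),\qquad s\in\R .
\end{equation}
Call a point of $D$ \emph{good} if the differentials of the functions $\Pi_D\circ\phi_s$ span the cotangent plane there. Good points form an open set.

The origin is good. If $d\Pi_D(0)$ were zero, then $\nabla\Pi$ would vanish on the axis. By \eqref{sys}, the curvature vector $-b\times\curl b$ of this closed curve would then vanish identically, which is impossible. So $d\Pi_D(0)\ne0$. Moreover $D\phi_s(0)$ is a rotation with nonzero speed, because $\iota(0)\ne0$.

Under (\textbf{H2}), every point with $0<\psi<\psi_*$ is good. Suppose that a tangent vector $V$ is annihilated by all the differentials. The vectors $D\phi_sV$ travel around the whole circle, lie in the kernel of $d\Pi_D$, and have constant $\psi$-component. At a point where $\pa_\theta\Pi=0\ne\pa_\psi\Pi$, we see that this component is zero. At a point where $\pa_\theta\Pi\ne0$, we then see that $V=0$.

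Let $\{\psi<\psi_1\}$ be a disc of good points, with $\psi_1\le\psi_*$. By \eqref{obs} and the inverse function theorem, $z$ is locally a smooth function of $\Pi\circ\Phi_{s_1}$ and $\Pi\circ\Phi_{s_2}$ for suitable $s_1,s_2$. Suppose that $\Pi,b\in C^{k,1/2}$ on $\{\psi<\psi_1\}$, with $k\ge1$. Then $\Phi_s\in C^{k,1/2}$, so $z$ and $B=\B(z)b$ belong to $C^{k,1/2}$. Schauder estimates for \eqref{sys} give $\Pi\in C^{k+1,1/2}$ and then $b\in C^{k+1,1/2}$. By induction, $z$ and $B$ are smooth.

\medskip
\noindent\textbf{Step 5: Conclusion.} The smooth map $z$ is a submersion, since $\gamma$ is bi-Lipschitz. So each set $\{\psi\le\psi_2\}$ with $0<\psi_2<\psi_1$ is a smooth solid torus, and $\Psi=\int\kappa\,d\psi$ is critical only on the axis. The field $\xi=(CB+\nabla\Psi\times B)/\B^2$ is smooth. It preserves $|B|$, and by Step 2 it preserves $B^\flat$. Zhang's theorem applies on each of these solid tori. The axis of rotation is determined by the magnetic axis, so it does not depend on $\psi_2$. Under (\textbf{H2}) we may take $\psi_1=\psi_*$. \qed

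\appendix

\section{Divergence-free tensors with prescribed trace}\label{apptrace}

For a symmetric matrix field $Q$, put $(\inc Q)_{ij}=\epsilon_{ikl}\epsilon_{jmn}\pa_k\pa_mQ_{ln}$. This field is symmetric and divergence-free, and its trace is $\Delta\tr Q-\div\div Q$. Hence
\[
\D M:=\inc\big(\tfrac12(\tr M)I-M\big)\qquad\text{satisfies}\qquad\div\D M=0,\quad\tr\D M=\div\div M .
\]
We solve $\div\div M=g$ in two ways.

\smallskip
\noindent(\textbf{I}) \emph{In the interior.} Let $g$ be smooth, supported in a fixed compact subset of $T$, and orthogonal to the affine functions. Then there is a symmetric solution $M$, supported in another fixed compact subset, with $\|M\|_{C^k}\le C_k\|g\|_{C^k}$. Indeed, the compactly supported Poincar\'e lemma gives $g=\div Y$ with such bounds. Since $\int Y_i=-\int gx_i=0$, it applies again to each $Y_i$. We then symmetrize.

\smallskip
\noindent(\textbf{II}) \emph{Near the wall.} Let $d=\dist(\cdot,\pa T)$. In a collar, use normal coordinates $(y,d)$, with volume density $\mathcal J$. Then $\div\div(m\nabla d\otimes\nabla d)=\mathcal J^{-1}\pa_d^2(\mathcal Jm)$. So a solution in the collar is
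\begin{equation}\label{ode}
M=m\,\nabla d\otimes\nabla d,\qquad m(y,d)=\frac1{\mathcal J(y,d)}\int_0^d(d-t)\,(\mathcal Jg)(y,t)\,dt .
\end{equation}
We fix a cutoff $\chi$, supported in the collar and equal to one near $\pa T$.

\begin{proof}[Proof of Lemma \ref{trace}]
Take a cover at scale $\rho$, with radii $\rho_j$, and a partition of unity $\zeta_j$ subordinate to the doubled balls. Let $\phi_j$ be a radial mollifier of radius $\rho_j$, and let $G$ be the fundamental solution of $\Delta$. By the mean value property, $G_j=G-G*\phi_j$ is supported in $\{|x|\le\rho_j\}$. Put
\[
h=\sum_jG_j*(\zeta_jg),\qquad\bar g=\sum_j\phi_j*(\zeta_jg).
\]
Then $\Delta h=g-\bar g$, and $\bar g$ is orthogonal to the affine functions.

On $B(x,10\rho(x))$ we have $\rho(x)^{1.1}\le\rho\le\rho(x)^{0.9}$. So on this ball $|g|\le\rho(x)^{0.9N}$ and $[g]_{1/2}\le C\rho(x)^{-1.1C_0N}$. Interpolation gives $[g]_\epsilon\le C\rho(x)^{0.7N}$ for $\epsilon=1/(20C_0)$. By the Schauder estimates with exponents $\epsilon$ and $1/2$, we have $|\nabla^2h|\le C\rho^{0.7N}$, and $\nabla^2h$ is $CN$-regular.

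Next, $|\nabla^k\bar g|\le C_k\rho^{0.9N-k}$. Define $M_1$ from $\bar g$ by \eqref{ode}. It obeys the same bounds. The function $\bar g-\div\div(\chi M_1)$ is supported in a fixed compact set. It is orthogonal to the affine functions, because $M_1$ vanishes to high order at the wall. Let $M_2$ be the solution given by (\textbf{I}). Its support lies in a compact set depending only on $T$, which we include in $\Sigma$. On that set,
\[
\|M_2\|_{C^3}\le C\sup\rho^{0.9N-5}\le C\rho^{N/3}.
\]
The field $\tilde\sigma=\D(hI+\chi M_1+M_2)$ has the required properties.
\end{proof}

\section{A base state in an arbitrary solid torus}\label{appbase}

We prove Lemma \ref{base}. The stress $\sigma+\Pi I$ will be nearly isotropic in the bulk, and it will become $B\otimes B$ across a thin layer at the wall.

Adding a constant to $P$, we may assume that $P(1)=0$. Changing $\iota$ on $(\psi_*,1]$, we may assume that $\iota(1)$ is Diophantine. We rescale the field by $A^{-1/2}$. Then $\omega^2$, $P$ and $F$ are $O(1/A)$ in every $C^k$, and we need $\B^2=1+F$ for $\psi\le\psi_*$.

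\medskip
\noindent\textbf{Step 1: The coordinates.} Put $X_1=\pa_\varphi+\iota\pa_\theta$. Start with any diffeomorphism $\gamma_0:T_0\to\overline T$ which sends the $\varphi$-circles on the boundary to the given class. Let $\ell=|X_1\gamma_0|$ on $\pa T_0$, and let $\bar\ell$ be its mean. The Diophantine condition lets us solve $X_1g=\ell/\bar\ell-1$ on $\pa T_0$. The map $y\mapsto y+g(y)X_1$ is a diffeomorphism of $\pa T_0$, isotopic to the identity, which sends $X_1/\ell$ to $X_1/\bar\ell$. After composing with an extension of its inverse, we have $|X_1\gamma_0|=\bar\ell$ on the boundary. By Moser's theorem with fixed boundary values \cite{DM}, we can also make $\gamma_0$ preserve volume.

Consider the centroid of a flux surface, that is, the average of $\gamma_0$ over $\theta$ and $\varphi$. Every tangent field on the surface $\psi=\psi_i$ extends to a divergence-free field $\curl((\psi-\psi_i)Y)$ supported nearby. The flows of these fields move the centroid through an open set. So we can arrange that four surfaces in $\{\psi_*<\psi<1\}$ have affinely independent centroids. There are then bump functions $f_1,\dots,f_4\in C_c^\infty(\psi_*,1)$ such that
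\begin{equation}\label{bumps}
\text{the vectors }\int_Tf_i(\psi)\,(1,x)\,dx\text{ form a basis of }\R^4 .
\end{equation}

Let $B_*=(\gamma_0)_*X_1/\bar\ell$ and $b=B_*/|B_*|$. For $n_0$ we project $(\gamma_0)_*\pa_{\operatorname{Re}z}$ onto $b^\perp$ and normalize. Near the wall we put $\nu=\nabla\psi/|\nabla\psi|$ and $e=\nu\times b$.

\medskip
\noindent\textbf{Step 2: The layer.} For small $h$ let $s=(1-\psi)/h$. Choose smooth functions $f,\tilde f$ of $s\geq0$ which vanish for $s\ge1$, take values in $[0,1)$ for $s>0$, and satisfy $f=1-s$ and $\tilde f=1-s^2$ near $s=0$. Call a field on the collar \emph{small} if it vanishes on $\pa T$ and is $O(h)$ with all derivatives. Here derivatives are taken in $(\theta,\varphi,s)$ where $s\le2$, and in $x$ where $s\ge1$.

Let $G_1''=f$ with $G_1(0)=G_1'(0)=0$. Let $G_2$ equal $s^3/6$ near zero and vanish for $s\ge1$. Put
\[
Q=\frac{h^2G_1(s)}{3|\nabla\psi|^2}\,e\otimes e+h^3G_2(s)Z(x),
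\]
where the symmetric field $Z$, bounded in every $C^k$, will be chosen in Step 4. The function $G_1$ is affine for $s\ge1$, and $\nu\times e=-b$. Hence $\inc Q-\frac13f\,b\otimes b$ is small. Define $M_1$ by \eqref{ode} from the small function $\frac13f-\tr\inc Q$. In the layer, $M_1$ is $O(h^3)$ with all derivatives in $(\theta,\varphi,s)$ and vanishes to third order at the wall. Outside the layer it is $O(h)$ in every $C^k$. So $\D M_1$ is small. Therefore
\[
\hat\sigma_1=\inc(\chi Q)+\D(\chi M_1)=\tfrac13f\,b\otimes b+\text{small}.
\]
The function $g_1=\tr\hat\sigma_1-\frac13f$ is supported in a fixed compact set, and it is $O(h)$ in every $C^k$.

\medskip
\noindent\textbf{Step 3: The bulk.} Let $\chi_*(\psi)$ equal one for $\psi\le\psi_*$ and vanish near $\psi=1$. Put
\[
g_2=-\chi_*\,(F/2+3P)+\sum_ic_if_i(\psi).
\]
By \eqref{bumps} we can choose $c_i=O(h+1/A)$ so that $g_2-g_1$ is orthogonal to the affine functions. Solve $\div\div M_2=g_2-g_1$ by (\textbf{I}). For small $h$, the supports of $M_2$ and $g_2$ do not meet the layer. Define
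\[
\sigma_0=-\tfrac16I+\hat\sigma_1+\D M_2,\qquad\B^2=1-\tfrac23f-2g_2-6P .
\]
Then \eqref{state} holds with $\Lambda_0=-\frac12+\frac13f+g_2$. The function $\B^2$ is positive, depends only on $z$, and equals $1+F$ for $\psi\le\psi_*$. Finally, replace $\omega^2$ by $\tilde f/(3\bar\ell^2)+(1-\tilde f)\omega^2$.

\medskip
\noindent\textbf{Step 4: Thinness.} Outside the layer, $R=\frac13I+O(h+1/A)$. In the layer $s\le1$, since $|B_*|=1$ and $P=0$ on the wall,
\begin{equation}\label{layer}
R=\tfrac13(1-f)(I-b\otimes b)+\big(\tfrac13+O(1/A)\big)(1-\tilde f)\,b\otimes b+\mathcal E,\qquad\mathcal E\text{ small}.
\end{equation}
In particular $R=0$ on $\pa T$.

We claim that $Z$ can be chosen so that $\pa_s(\mathcal Eb)=0$ on $\pa T$. The $b$-component of the identity $\div(B\otimes B+R)=\nabla\Pi$ gives $\pa_sR_{b\nu}=0$ on the wall, because $|B|$ and $\Pi$ are constant there. For the other two components, note that the term with $Z$ contributes $hsZ'+O(s^2)$ to $\inc Q$, where $Z'=(\nabla\psi\times)Z(\nabla\psi\times)^T$. On the wall, $Z'$ can be any trace-free tangential tensor. Such a choice affects $\D M_1$ only at order $s^2$. So a bounded $Z$ cancels $\pa_s\mathcal E_{bb}$ and $\pa_s\mathcal E_{be}$ on the wall.

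Now $|\mathcal E|\le Chs$ and $|\mathcal Eb|\le Chs^2$. On $[0,1]$, the function $1-f$ is comparable to $s$, and $1-\tilde f$ is comparable to $s^2$. For small $h$ and large $A$, \eqref{layer} shows that $R$ is comparable to $R_s(b)$ in the layer. We fix such an $h$. The state is then $K$-thin at level $1-\psi$ for some $K$. \qed

\section{Oscillating diffeomorphisms}\label{appwave}

We prove Lemma \ref{wave}. The field $n$ need not be normal to a family of surfaces, so we use several phases at once. Let $\ell=\rho^{C_2N}$, where $C_2$ will be chosen last. The letter $L$ denotes any bound of the form $\rho^{-CN}$ with $C$ independent of $C_2$.

\medskip
\noindent\textbf{Step 1: Phases.} Take a cover at scale $\ell$ by balls $B_j$ with centres $x_j$. Colour the balls with a fixed number $J_0$ of colours, so that quadrupled balls of the same colour are disjoint. Take cutoffs $\chi_j\in C_c^\infty(2B_j)$, equal to one on $B_j$, with $|\nabla\chi_j|\le C/\ell$. Put
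\[
\Theta_j(x)=\lambda_j\,n(x_j)\cdot x,\qquad\lambda_j=2^{i_j/J_0}\in[\ell(x_j)^{-2},2\ell(x_j)^{-2}),
\]
where the integer $i_j$ is congruent modulo $J_0$ to the colour of $B_j$. Suppose that $k\ne0$ is an integer vector indexed by doubled balls with a common point. Then
\begin{equation}\label{dio}
|k\cdot\lambda|\ge|k|^{-J_0}\ell^{-2}/C ,
\end{equation}
because a nonzero element of $\mathbb Z[2^{1/J_0}]$ has algebraic norm at least one in absolute value.

For independent uniformly distributed angles $y=(y_j)$, let $g(x,y)=\sum\chi_j(x)\cos y_j$. Let $G(x,\cdot)$ be the distribution function of $g(x,\cdot)$. Some $\chi_j(x)$ equals one, so $|G(x,t)-G(x,t')|\le|t-t'|^{1/2}$. Hence
\[
V(x,y)=G(x,g(x,y))
\]
is uniformly distributed on $[0,1]$ for every $x$. It is $\frac12$-H\"older, with constant $C$ in $y$ and locally with constant $C\ell^{-1/2}$ in $x$. It depends only on the at most $J_0$ angles $y_j$ with $\chi_j(x)\ne0$. We set $U(x)=V(x,\Theta(x))$.

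\medskip
\noindent\textbf{Step 2: Fourier modes.} The function $y\mapsto(a,\tau)(x,V(x,y))$ has mean zero. Take a second cover, at scale $\ell^{3/2}$, with centres $x_i'$ and a partition of unity $\zeta_i$ satisfying $|\nabla^r\zeta_i|\le C_r\ell^{-3r/2}$. Freeze this function at $x=x_i'$, and replace it by its Fej\'er mean of degree about $\rho(x_i')^{-20N}$. The two errors are $L\ell^{1/4}$ and $C\rho^{9N}$. Thus
\begin{equation}\label{modes}
(a,\tau)(x,U(x))=\sum_i\zeta_i(x)\sum_{k\ne0}(a_{ik},\tau_{ik})\,e^{\mathrm i\kappa\cdot x}+O(\rho^{9N}+L\ell^{1/4}),\qquad\kappa=\sum_jk_j\lambda_jn(x_j).
\end{equation}
At each point there are at most $L$ terms, each of size at most $L$. We have $a_{ik}\cdot n(x_i')=0$ and $\tau_{ik}n(x_i')=0$. The values of $n$ at all the points involved differ by at most $L\ell^{1/2}$. So \eqref{dio} gives
\[
\ell^{-2}/L\le|\kappa|\le L\ell^{-2},\qquad\frac\kappa{k\cdot\lambda}=n(x)+O(L\ell^{1/2}).
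\]

\medskip
\noindent\textbf{Step 3: Potentials.} Define the smooth, real, divergence-free fields
\[
Y=\sum_{i,k}\curl\Big(\zeta_i\,\frac{\kappa\times a_{ik}}{|\kappa|^2\,k\cdot\lambda}\,e^{\mathrm i\kappa\cdot x}\Big),\qquad
\tilde\sigma=-\sum_{i,k}\inc\Big(\zeta_i\,\frac{(\kappa\times)\tau_{ik}(\kappa\times)^T}{|\kappa|^4}\,e^{\mathrm i\kappa\cdot x}\Big).
\]
When all derivatives fall on the exponential, we obtain the projections onto $\kappa^\perp$ of $a_{ik}/(\mathrm ik\cdot\lambda)$ and of $\tau_{ik}$. Each derivative that falls on $\zeta_i$ instead gains a factor $L\ell^{1/2}$. By \eqref{modes},
\begin{equation}\label{DY}
|DY-a(x,U)\otimes n|+|\tilde\sigma-\tau(x,U)|\le C\rho^{9N}+L\ell^{1/4}.
\end{equation}
In the same way,
\[
|Y|\le L\ell^2,\qquad|D^2Y|+|D\tilde\sigma|\le L\ell^{-2},\qquad|Y\cdot\nabla\Theta_j|\le L\ell^{1/2}\quad\text{on }4B_j .
\]
The last bound holds because $|a_{ik}\cdot n(x_j)|\le L\ell^{1/2}$.

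For each $i$, the sum over $k$ in $\tilde\sigma$ is $\inc$ of a compactly supported field, so its trace is orthogonal to the affine functions. For large $C_2$ these pieces are uniformly bounded, being close to $\zeta_i\tau(x,U)$, and their supports have bounded overlap. Hence $\tr\tilde\sigma$ is orthogonal to the affine functions too.

\medskip
\noindent\textbf{Step 4: The flow.} For large $C_2$ we have $|Y|\le\rho$, so the flow $\Phi_t$ of $Y$ is complete in $T$. Let $\Phi=\Phi_1$. In unit time a point moves by at most $L\ell^2$, and its phases change by at most $L\ell^{1/2}$. So $U$, $a(\cdot,U)\otimes n$ and $\tau(\cdot,U)$ change by at most $L\ell^{1/4}$ along the trajectory.

Choose $C_2$ so that $L\ell^{1/4}\le\rho^{9N}$ for all the bounds $L$ above. Then \eqref{DY} gives the estimate for $\tilde\sigma\circ\Phi$. With $A_0=a(x,U(x))\otimes n(x)$, it also gives
\[
\frac{d}{dt}D\Phi_t=\big(A_0+O(\rho^{9N})\big)D\Phi_t .
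\]
Since $A_0^2=0$ and $|A_0|\le\rho^{-N}$, Duhamel's formula yields $D\Phi_t=I+tA_0+O(\rho^{7N})$. Differentiating the flow equation once more gives $|D^2\Phi|\le L\ell^{-2}$. Finally, $U$ is locally $\frac12$-H\"older with constant $C\ell^{-1}$. This proves Lemma \ref{wave}. \qed

\end{document}
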